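# The Chebyshev–Frobenius homomorphism from the two diagonals of a crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the Chebyshev–Frobenius homomorphism exists for every marked 3-manifold and every root of unity. The error in the threaded skein relation commutes with the two diagonals of a square drawn around the crossing. A leading-term argument shows that it is disjoint from both diagonals, and this forces it to vanish. One argument covers knots, arcs and self-crossings.

## 1. The theorem

A *marked 3-manifold* $(M,\mathcal N)$ is an oriented 3-manifold with a finite union $\mathcal N\subset\partial M$ of disjoint oriented open intervals. A *tangle* is a compact unoriented 1-submanifold $L$ with $\partial L=L\cap\mathcal N$. It is framed by a normal vector field which is positively tangent to $\mathcal N$ at the endpoints.

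For $q\in\mathbb C^\times$, the skein module $\mathcal S_q(M,\mathcal N)$ is spanned by isotopy classes of tangles, subject to three relations.

* **(K)** $L=qL_++q^{-1}L_-$, where $L_\pm$ are the two smoothings of a crossing of $L$ in a ball.
* **(O)** A trivial framed loop may be replaced by the scalar $-q^2-q^{-2}$.
* **(A)** $L=0$ if $L$ contains a *trivial arc*: an arc which, with a segment of $\mathcal N$, bounds a disc disjoint from the rest of $L$.

The Chebyshev polynomial $T_N$ is defined by $T_N(t+t^{-1})=t^N+t^{-N}$. For $N\geq1$ it is monic of degree $N$, and all its exponents have the parity of $N$.

Write $K^{(n)}$ for $n$ parallel copies of a component $K$, pushed off along its framing. The *threading* $\widehat L$ of a tangle $L$ replaces each arc $K$ by $K^{(N)}$ and each knot $K$ by $\sum_n c_nK^{(n)}$, where $T_N(z)=\sum_n c_nz^n$. The result is expanded multilinearly.

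**Theorem.** *Let $q\in\mathbb C$ be a root of unity, let $N$ be the order of $q^4$, and put $\varepsilon=q^{N^2}$. For every marked 3-manifold there is a unique linear map*
$$\Phi:\mathcal S_\varepsilon(M,\mathcal N)\longrightarrow\mathcal S_q(M,\mathcal N)$$
*such that $\Phi(L)=\widehat L$ for every tangle $L$.*

This is the main theorem of Paprocki's thesis [P, Theorem 8.2.1], obtained jointly with Lê [LP]. For a thickened surface, $\Phi$ is an algebra homomorphism, since threading commutes with stacking.

### Previous proofs

* Bonahon and Wong [BW] discovered the unmarked case. Their proof uses the quantum trace and explicit "miraculous cancellations".
* Lê [L] gave a skein-theoretic proof of the unmarked case. It uses transparency, filtrations by arcs, encircling operators, and explicit calculations in the annulus and the twice-punctured disc.
* Lê and Paprocki [LP, P] proved the marked case. They use embeddings into quantum tori, changes of triangulation, a Chebyshev identity in $q$-commuting variables, and a surgery theory.
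* Bloomquist and Lê [BL] extended the theorem to stated skein modules, in the framework of splitting homomorphisms. See also [KQ] for surfaces and roots of odd order, and [KLW] for $SL_n$. We do not treat these extensions.
* Higgins and Tambe [HT] gave the most recent short proof of the Bonahon–Wong theorem that I know. They derive it from Steinberg identities for the Jones–Wenzl projectors on $N-1$ and $2N-1$ strands at a root of unity.

### What is new

The contribution is the proof in Section 4. It shows that the threaded skein relation follows from the easy transparency property and a count of intersection points. The only coefficients of the cabled crossing that we compute are the two extreme ones, $q^{\pm N^2}$.

The proof uses no quantum tori, quantum groups, stated skeins, Jones–Wenzl projectors or $q$-binomial identities. It needs no framing-change formula and no theorem on zero divisors. It does not distinguish cases according to the components involved in the crossing.

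The background consists of the multicurve basis and the removal of bigons. We recall both with their proofs, and we also prove the two lemmas of Section 3.

The idea of combining transparency with a filtration by arcs is Lê's [L]. Lemma 1 is known, from [BW, L] for knots and [LP] for arcs. Lemma 2 extends an argument of [L] for the annulus. It uses Muller's observation [M] that smoothing all crossings with an arc in the same way is injective on multicurves. Leading terms of central elements are also studied in [FKL].

## 2. Diagrams on a surface

Let $\Sigma$ be a compact oriented surface with finitely many disjoint open intervals in $\partial\Sigma$, called *gates*. Let $\mathcal S(\Sigma)$ be the skein module at $q$ of $\Sigma\times(-1,1)$, marked by the gates at height $0$ with their boundary orientation.

We draw tangles as diagrams on $\Sigma$ ending at distinct points of the gates. The framing is vertical, except for a quarter turn into the direction of the gate at each endpoint. Isotopies keep endpoints in their gates.

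A diagram is *simple* if it has no crossings, no loop bounding a disc, and no arc bounding a disc together with a segment of a gate. The empty diagram is simple.

**Fact A** (see [PS] and [M, Lemma 4.1]). *The isotopy classes of simple diagrams form a basis of $\mathcal S(\Sigma)$.*

*Proof.* They span, by the relations. Conversely, consider Kauffman's state sum: smooth all crossings, evaluate trivial loops, and discard states containing a trivial arc. It is invariant under framed Reidemeister moves, respects (K), (O) and (A), and fixes simple diagrams. This gives linear independence. ∎

A *test arc* is a properly embedded arc in $\Sigma$ whose ends lie away from the gates. Let $E$ be a disjoint union of test arcs, and let $\gamma$ be a crossingless diagram transverse to $E$. A *bigon* is a disc bounded by a segment of $\gamma$ and a segment of $E$, with interior disjoint from $\gamma\cup E$. Pushing $\gamma$ across a bigon removes two intersection points.

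**Fact B** (compare [FM, §1.2]). *Two isotopic simple diagrams without bigons are isotopic through diagrams transverse to $E$.*

*Proof.* Two bigons of a simple diagram cannot share both corners, since that would give a trivial loop. If they are disjoint, their removals commute. If they share one corner, removing either gives the same result up to transverse isotopy. By induction on $|\gamma\cap E|$, removing bigons until none remain therefore gives a result independent of all choices. A generic isotopy fails to be transverse only when it creates or removes a bigon, so it preserves this result. ∎

In particular, a simple diagram without bigons realizes the minimal intersection number $i(\gamma,E)$ of its isotopy class. For $0\ne x\in\mathcal S(\Sigma)$, let $\deg_E x$ be the largest $i(\gamma,E)$ among the basis diagrams occurring in $x$.

Smoothing crossings does not change the intersection with $E$. Deleting a trivial loop or a bigon removes an even number of points. Hence, if a diagram meets $E$ in $m$ points, every basis diagram $\gamma$ in its expansion satisfies
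$$i(\gamma,E)\le m,\qquad i(\gamma,E)\equiv m \pmod 2. \tag{1}$$

## 3. Two lemmas

From now on $q$, $N$ and $\varepsilon$ are as in the Theorem. Put $\mu=q^{2N}=\pm1$. Since $q^4$ has order exactly $N$,
$$N\text{ even}\ \Longrightarrow\ \mu=(q^4)^{N/2}=-1. \tag{2}$$

Both lemmas use the same picture. Let a horizontal strand cross $k\ge1$ vertical strands in a rectangle. Smoothing all $k$ crossings in the same way gives two diagrams $X_+$ and $X_-$, shown here for $k=3$.

```
     │ │ │          │ │ │            │ │ │
    ───────        ─┘┌┘┌┘┌─        ─┐└┐└┐└─
     │ │ │           │ │ │          │ │ │

     over             X₊              X₋
```

In every other state, some two adjacent crossings are smoothed oppositely. This creates a *turnback*: an arc joining two adjacent points on the top side, or two on the bottom side. So, modulo diagrams with a turnback,
$$\text{over}\equiv q^kX_++q^{-k}X_-,\qquad \text{under}\equiv q^{-k}X_++q^kX_-. \tag{3}$$

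**Lemma 1 (transparency).** *In any marked 3-manifold, passing a strand once through a threaded component $\widehat K$ multiplies the skein by $\mu$.*

*Proof.* The parallel copies of $K$ lie on the ribbon swept out by its framing. We compare a strand running across the ribbon just above it with the same strand just below it. Since $q^{\pm N}=\mu q^{\mp N}$, it suffices to write these two skeins in the form
$$q^NX+q^{-N}Y\qquad\text{and}\qquad q^{-N}X+q^NY.$$

If $K$ is an arc, this is (3) with $k=N$. Indeed, a turnback continues along the ribbon to a trivial arc, and so contributes zero.

If $K$ is a knot, the ribbon is an annulus. Skeins in the annulus with one fixed endpoint on each boundary circle form an algebra under concentric gluing. A radial strand passing over one core circle equals $qu+q^{-1}u^{-1}$, where $u^{\pm1}$ are the two arcs spiralling once. A radial strand over $n$ core circles is the $n$th power of this element. So the strand over $\widehat K$ equals
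$$T_N(qu+q^{-1}u^{-1})=q^Nu^N+q^{-N}u^{-N}.$$
For the strand under $\widehat K$, exchange $q$ and $q^{-1}$. ∎

Given a test arc $e$, add a small new gate at each of its ends. For $x\in\mathcal S(\Sigma)$, let $ex$ and $xe$ be the skeins obtained by laying $e$ over and under $x$. They belong to the skein module with the two extra gates.

**Lemma 2.** *Let $0\neq x\in\mathcal S(\Sigma)$ and $k=\deg_e x$. If $ex=xe$, then $q^{2k}=1$.*

*Proof.* We may assume $k>0$. Write $x=\sum a_\gamma\gamma$ in the basis, with each $\gamma$ drawn without bigons with $e$. Let $V$ be a thin rectangle around $e$ containing the new gates. Each $\gamma$ crosses $V$ in $i(\gamma,e)$ parallel segments. Let $E$ be the union of the two sides of $V$ parallel to $e$.

When $i(\gamma,e)=k$, let $\gamma_\pm$ be the diagram equal to $\gamma$ outside $V$ and to $X_\pm$ inside $V$. A turnback can be pushed out of $V$. So by (1) and (3), modulo basis diagrams with $i(\,\cdot\,,E)<2k$,
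$$ex-xe\equiv(q^k-q^{-k})\sum_{i(\gamma,e)=k}a_\gamma(\gamma_+-\gamma_-). \tag{4}$$

The diagrams $\gamma_\pm$ have no bigons with $E$, since $X_\pm$ has none inside $V$ and $\gamma$ has none outside. They are also simple. Indeed, an innermost trivial component would either meet $E$ and give a bigon, or miss $V$ and be a component of $\gamma$. Thus they are basis diagrams with $i(\gamma_\pm,E)=2k$.

By Fact B, the isotopy class of $\gamma_\pm$ determines its parts inside and outside $V$. The inside part determines the sign. The outside part determines $\gamma$, by reinserting $k$ parallel segments. So the basis diagrams in the sum (4) are all distinct, and $ex=xe$ forces $q^k=q^{-k}$. ∎

## 4. Proof of the Theorem

Tangles span the skein module, so $\Phi$ is unique. Threading respects isotopy. It remains to show that it takes the three relations at $\varepsilon$ to identities in $\mathcal S_q(M,\mathcal N)$.

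### Relations (A) and (O)

The $N$ copies of a trivial arc, with any framing, lie in a thickened disc with one gate. No simple diagram there has endpoints, so the threaded tangle is zero.

A threaded trivial loop has the value
$$T_N(-q^2-q^{-2})=2(-1)^N\mu=-2\mu^N=-\varepsilon^2-\varepsilon^{-2}.$$
The middle equality is clear for odd $N$ and follows from (2) for even $N$.

### Relation (K)

We must show that
$$D=\widehat L-\varepsilon\,\widehat{L_+}-\varepsilon^{-1}\widehat{L_-}$$
vanishes. Draw the crossing and its smoothings in a square $Q$ with corners $1,2,3,4$.

```
    1   │   2        1  │    2        1    │  2
    ─────────        ───┘ ┌───        ───┐ └───
    4   │   3        4    │  3        4  │    3

        L                L₊               L₋
```

Outside $Q$ the three tangles agree. Each strand leaving $Q$ either returns to another side of $Q$ or ends on $\mathcal N$. Thicken these strands to narrow strips perpendicular to the framing. Where a strip reaches $\mathcal N$, give it a quarter twist so that its end is a positively oriented segment of $\mathcal N$, and make that end a gate.

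The square and the strips form a surface $\Sigma$, oriented by the framing. Components that miss the crossing ball are threaded identically in all three terms of $D$, and adjoining them defines a linear map $\mathcal S(\Sigma)\to\mathcal S_q(M,\mathcal N)$. We may therefore discard them and prove that $D=0$ in $\mathcal S(\Sigma)$. Suppose that $D\neq0$.

We use three test arcs: the diagonal $d_+$ from corner $1$ to corner $3$, the diagonal $d_-$ from $2$ to $4$, and an arc $s$ cutting across one strip. Move the crossing of $L$ slightly off the diagonals. The numbers of intersection points are then as follows.

| | $L$ | $L_+$ | $L_-$ |
|---|---|---|---|
| $d_+$ | 2 | 2 | 0 |
| $d_-$ | 2 | 0 | 2 |
| $s$ | 1 | 1 | 1 |

Since $\mu^2=1$, Lemma 1 gives
$$d_+D=Dd_+,\qquad d_-D=Dd_-,\qquad sD=\mu\,Ds. \tag{5}$$

**Step 1. The degrees $\deg_{d_\pm}D$ are even and less than $2N$.**

Consider $d_+$. To draw parallel copies side by side near $Q$, tilt the vertical push-off direction slightly towards one end of $d_+$. Do this in the same way for $L$ and $L_+$.

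In each term of $D$, every component has been replaced by $n$ copies for some $n\le N$ with $n\equiv N \pmod 2$. By the table, each term meets $d_+$ in an even number of points. This number is less than $2N$ except in the two leading terms
$$L^{(N)}-\varepsilon L_+^{(N)},$$
in which every component has $N$ copies.

These two diagrams agree outside $Q$. Inside $Q$, read them as braids on $2N$ strands running across $d_+$. Then $L_+^{(N)}$ is the identity braid, and $L^{(N)}$ is a product of $N^2$ elementary crossings. By (K), each crossing equals $q\cdot\mathrm{id}+q^{-1}U_i$, where $U_i$ is a cap followed by a cup on two adjacent strands.

Expand the product. Choosing the identity at every crossing gives $q^{N^2}L_+^{(N)}$, which cancels $\varepsilon L_+^{(N)}$. Every other term contains some $U_i$. After an isotopy placing $d_+$ between that cap and cup, the term meets $d_+$ in $2N-2$ points. By (1), the claim holds for $d_+$.

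The argument for $d_-$ is the same, with $L_-$, $q^{-1}$, $\varepsilon^{-1}$ in place of $L_+$, $q$, $\varepsilon$.

**Step 2. Both degrees are zero.**

By Step 1, each degree has the form $2j$ with $0\le j<N$. By (5) and Lemma 2, $q^{4j}=1$. Since $q^4$ has order $N$, we get $j=0$.

**Step 3. $D$ is a multiple of the empty diagram.**

Let $\gamma$ be a basis diagram occurring in $D$. By Step 2 we can draw it disjoint from $d_+$. The boundary of any bigon between $\gamma$ and $d_-$ is then crossed by $d_+$ at most once. Both ends of $d_+$ lie outside the bigon, so $d_+$ misses it. Removing these bigons therefore keeps $\gamma$ disjoint from $d_+$. Since $i(\gamma,d_-)=0$, we end with $\gamma$ disjoint from both diagonals.

The diagonals cut $\Sigma$ into pieces of two kinds: two triangles joined by a strip, or one triangle with a strip ending at a gate. Each piece is a disc with at most one gate. Any loop or arc of $\gamma$ in such a piece would be trivial, so $\gamma$ is empty.

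**Step 4. Contradiction.**

We now have $D=c\,\varnothing$ with $c\ne0$. The last identity in (5) reads $cs=\mu cs$. The arc $s$ is a basis diagram, so $\mu=1$.

On the other hand, every term of $D$ meets $s$ in a number of points congruent to $N$ modulo $2$. Since the empty diagram occurs in $D$, (1) shows that $N$ is even. This contradicts (2).

Hence $D=0$, and the Theorem is proved. ∎

**Remark.** It matters that the test arc in Lemma 2 is left open. The operator used in [L] encircles the strands crossing the arc with a closed curve, and its leading eigenvalue in degree $k$ is $-q^{2k+2}-q^{-2k-2}$. This takes the same value at $k=0$ and $k=2N-2$, so it would not give Step 2. Commutation with the open arc gives the sharper condition $q^{2k}=1$, which excludes every even degree strictly between $0$ and $2N$.

## References

[BL] W. Bloomquist and T. T. Q. Lê, *The Chebyshev–Frobenius homomorphism for stated skein modules of 3-manifolds*, Math. Z. 301 (2022); arXiv:2011.02130.

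[BW] F. Bonahon and H. Wong, *Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations*, Invent. Math. 204 (2016), 195–243.

[FKL] C. Frohman, J. Kania-Bartoszynska and T. T. Q. Lê, *Unicity for representations of the Kauffman bracket skein algebra*, Invent. Math. 215 (2019); arXiv:1707.09234.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[HT] V. Higgins and I. Tambe, *Steinberg skein identities at roots of unity*, arXiv:2509.05502.

[KLW] H. K. Kim, T. T. Q. Lê and Z. Wang, *Frobenius homomorphisms for stated $SL_n$-skein modules*, arXiv:2504.08657.

[KQ] J. Korinman and A. Quesney, *Classical shadows of stated skein representations at roots of unity*, arXiv:1905.03441.

[L] T. T. Q. Lê, *On Kauffman bracket skein modules at roots of unity*, Algebr. Geom. Topol. 15 (2015), 1093–1117.

[LP] T. T. Q. Lê and J. Paprocki, *On Kauffman bracket skein modules of marked 3-manifolds and the Chebyshev–Frobenius homomorphism*, Algebr. Geom. Topol. 19 (2019), 3453–3509.

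[M] G. Muller, *Skein and cluster algebras of marked surfaces*, Quantum Topol. 7 (2016), 435–503.

[P] J. Paprocki, *Quantum torus methods for Kauffman bracket skein modules*, Ph.D. thesis, Georgia Institute of Technology, 2019; arXiv:1910.01676.

[PS] J. H. Przytycki and A. S. Sikora, *On skein algebras and $Sl_2(\mathbb C)$-character varieties*, Topology 39 (2000), 115–148.
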